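\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\epsilon}

\title{Nonfillable augmentations and the boundary loop of a filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid over every field, of Etg\"u's theorem that the Legendrian knots $\Lambda_{p,p,p+1,p+1}$ carry an augmentation which satisfies Seidel's isomorphism but does not come from an orientable exact Lagrangian filling. Such a filling would lift the augmentation to the group algebra of its fundamental group. A computation with $3\times 3$ matrices shows that this is incompatible with the form of its boundary loop.
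\end{abstract}

\maketitle

\section{Introduction}

An orientable exact Lagrangian filling $\Sigma\subset B^4$ of a Legendrian knot $\Lambda\subset S^3$ gives rise to an augmentation of the Chekanov--Eliashberg algebra of $\Lambda$. Two constraints come with it. The genus $g$ of $\Sigma$ satisfies $tb(\Lambda)=2g-1$ \cite{Cha}, and Seidel's isomorphism identifies the linearized contact homology with the homology of $\Sigma$ \cite{E,DR}. Ekholm, Honda and K\'alm\'an asked whether an augmentation that passes these tests must come from a filling \cite[Question 8.9]{EHK}. To answer this, Etg\"u introduced the knots
\[
\Lambda_{p,q,r,s},\qquad p,q,r,s\ge 2,\qquad p\equiv q\not\equiv r\equiv s \pmod 2,
\]
drawn in \cite[Fig.~1]{Et}. They have rotation number $0$ and $tb=5$. We prove the main theorem of \cite{Et} in the following form.

\begin{theorem}\label{main}
Let $\K$ be any field and let $p\geq 2$. The Chekanov--Eliashberg algebra of $\Lambda_{p,p,p+1,p+1}$ over $\K$ has an augmentation $\ep$ with the following properties.
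\begin{enumerate}
\item Its linearized contact homology is isomorphic to the homology of an orientable surface of genus $3$ with one boundary component.
\item No orientable exact Lagrangian filling induces $\ep$, whatever its Maslov number, spin structure and rank one local system.
\end{enumerate}
\end{theorem}

The argument in \cite{Et} is specific to characteristic $2$. It combines the $A_\infty$ duality theorem of Ekholm and Lekili \cite{EL}, a computation of quadruple products in a minimal model, and a lemma asserting that the cochains of a closed orientable surface are formal in characteristic $2$. That lemma conflicts with a recent preprint of P\'al and Quick \cite[Example 1.3]{PQ}, which finds an obstruction in arity $4$ when the genus is at least $2$. We use none of these results. From \cite{Et} we take only the knots and their differential.

The closest method is that of Gao and Rutherford \cite{GR}, who treat twist knots. They prove Seidel's isomorphism with local coefficients, deduce that the local systems on a filling form a torus which injects into the augmentation variety, and show that no such torus passes through their augmentation. The idea of regarding an expression $1+uv$ as a unit in a ring of Laurent polynomials comes from their work. What is new here is that the injectivity theorem can be replaced by an elementary fact: the boundary of a surface of positive genus is nontrivial in a Heisenberg quotient of its fundamental group. Our proof therefore needs no Floer homology and no form of Seidel's isomorphism. Fundamental group coefficients and matrix representations are both established tools in this subject; see \cite{CDGG} and \cite{NR}.

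Section~\ref{lch} recalls the differential and proves part (1). Section~\ref{nofill} proves part (2), for all the knots $\Lambda_{p,q,r,s}$.

\section{The algebra of $\Lambda_{p,q,r,s}$ and its linearized homology}\label{lch}

Let $(L,\partial)$ be the Chekanov--Eliashberg algebra \cite{Che} of $\Lambda=\Lambda_{p,q,r,s}$ over $\K$. We keep the invertible generator $t$ that records the base point, and we do not require it to commute with the Reeb chords.

Let $*$ stand for one of the letters $x,y,z,w$, and let $n$ be $p,q,r,s$, respectively. There are chords $*_0,\dots,*_n$ of degree $0$, chords $a^*_0,\dots,a^*_n$ and $a_0$ of degree $1$, and chords $b_1,\dots,b_6$ with
\[
|b_1|=-|b_4|=p-r+1,\quad |b_2|=-|b_5|=q-r+1,\quad |b_3|=-|b_6|=r-s .
\]
The polygons of the diagram, listed in \cite[Section 2]{Et}, give
\begin{align}
\partial a^x_0&=1+b_1b_4+x_0,\qquad \partial a^y_0=1+b_2b_5+y_0,\qquad \partial a^w_0=1+b_3b_6+w_0,\label{d1}\\
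\partial a^z_0&=(1+b_4b_1)(1+b_5b_2)+z_0(1+b_6b_3),\label{d2}\\
\partial a^*_i&=1-*_{i-1}*_i\qquad(1\le i\le n),\label{d3}\\
\partial a_0&=1-w_sz_ry_qx_p\,t .\label{d4}
\end{align}
The other generators are cycles. We have normalized $t$ so that $t=1$ recovers the formulas in \cite{Et}. It occurs only in \eqref{d4}, because the base point lies on the bottom edge of the diagram and is met only by the polygon with negative corners $w_s,z_r,y_q,x_p$. Remark~\ref{base} shows that the proof does not depend on this placement.

Define an augmentation $\ep\colon L\to\K$ by $\ep(*_i)=-1$, $\ep(t)=1$, and $\ep=0$ on the remaining chords. Part (1) of Theorem~\ref{main} is the following computation, which is also in \cite{Et}.

\begin{proposition}\label{lin}
If $F$ is an orientable surface of genus $3$ with one boundary component, then $HC^\ep_k(\Lambda_{p,p,p+1,p+1})\cong H_{1-k}(F;\K)$ for all $k$.
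\end{proposition}

\begin{proof}
For these parameters every $b_j$ has degree $0$. The linearized differential is
\[
a^*_0\mapsto *_0,\qquad a^*_i\mapsto *_{i-1}+*_i\quad(i\geq1),\qquad a_0\mapsto w_s+z_r+y_q+x_p .
\]
It maps the span of the $a^*_i$ isomorphically onto the span of the $*_i$, and the latter contains the image of $a_0$. So the homology is $\K$ in degree $1$ and $\K^6$ in degree $0$.
\end{proof}

\section{No orientable filling induces $\ep$}\label{nofill}

We first recall how a filling induces augmentations. The construction is that of \cite{E,EHK}, with signs from \cite{K}. The version with fundamental group coefficients is stated in \cite[Section 2.3]{GR}.

\begin{theorem}\label{map}
Let $\Sigma$ be an orientable exact Lagrangian filling of $\Lambda$, with a spin structure if $\operatorname{char}\K\ne2$. Let $\pi=\pi_1(\Sigma)$ and let $\gamma\in\pi$ be the boundary loop. Counting rigid holomorphic disks with one positive puncture, each weighted by the class of its boundary in $\pi$, defines a unital algebra homomorphism
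\[
f\colon L\to\K[\pi]\qquad\text{with}\qquad f\circ\partial=0,\qquad f(t)=\pm\gamma^{\pm1}.
\]
\end{theorem}

The two signs depend on conventions and will not matter. By definition, the augmentations \emph{induced} by $\Sigma$ are the maps $\chi\circ f$, where $\chi\colon\pi\to\K^\times$ is a character, extended linearly. The trivial character gives the usual augmentation of the filling.

Since $tb(\Lambda)=5$, the surface $\Sigma$ has genus $3$ by \cite{Cha}. Thus $\pi$ is free on generators $g_1,h_1,g_2,h_2,g_3,h_3$ with $\gamma=[g_1,h_1][g_2,h_2][g_3,h_3]$. Write $E_{ij}$ for the $3\times3$ matrix units and put $E=E_{13}$. Define an algebra homomorphism $\rho\colon\K[\pi]\to M_3(\K)$ by
\[
\rho(g_1)=1+E_{12},\qquad \rho(h_1)=1+E_{23},\qquad \rho(g_i)=\rho(h_i)=1\quad(i=2,3).
\]
Then
\begin{equation}\label{boundary}
\rho(\gamma)=1+E .
\end{equation}
Let $I\subset\K[\pi]$ be the ideal of elements whose coefficients sum to zero. The matrices in $\rho(I)$ are strictly upper triangular, so the product of any two of them is a multiple of $E$. We need one more fact about them, whose proof closes the section.

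\begin{lemma}\label{commute}
If $u,v\in I$ and $1+uv$ has a right inverse in $\K[\pi]$, then $\rho(u)$ and $\rho(v)$ commute.
\end{lemma}

\begin{proposition}\label{key}
No orientable exact Lagrangian filling of $\Lambda_{p,q,r,s}$ induces $\ep$, even up to dg-algebra homotopy.
\end{proposition}

\begin{proof}
Suppose that $\chi\circ f$ is equal or homotopic to $\ep$. Homotopic augmentations agree on cycles, so $\chi(f(b_j))=0$ for all $j$. The automorphism of $\K[\pi]$ that sends each $g\in\pi$ to $\chi(g)g$ fixes $\gamma$, which is a product of commutators. After composing $f$ with it, we may assume that $f(b_j)\in I$ for all $j$.

By \eqref{d1} and \eqref{d3}, the elements $f(1+b_1b_4)$, $f(1+b_2b_5)$ and $f(1+b_3b_6)$ have right inverses $-f(x_1)$, $-f(y_1)$ and $-f(w_1)$. From now on, let each generator of $L$ denote its image under $\rho\circ f$. Lemma~\ref{commute} allows us to put
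\[
X=1+b_1b_4=1+b_4b_1,\quad Y=1+b_2b_5=1+b_5b_2,\quad W=1+b_3b_6=1+b_6b_3 .
\]
These matrices lie in $1+\K E$, so they are invertible and commute with each other. Now \eqref{d1} and \eqref{d2} give
\[
x_0=-X,\qquad y_0=-Y,\qquad w_0=-W,\qquad z_0=-XYW^{-1}.
\]
In particular $w_0z_0=y_0x_0$. By \eqref{d3} we have $*_i=*_{i-1}^{-1}$. With $\sigma=(-1)^p$, the parity condition on $p,q,r,s$ therefore yields
\[
w_sz_ry_qx_p=(w_0z_0)^{-\sigma}(y_0x_0)^{\sigma}=1 .
\]
Hence $t=1$ by \eqref{d4}. But Theorem~\ref{map} and \eqref{boundary} give $t=\pm(1+E)^{\pm1}$, which has a nonzero $(1,3)$ entry. This is a contradiction.
\end{proof}

Propositions~\ref{lin} and~\ref{key} together prove Theorem~\ref{main}.

\begin{remark}\label{base}
For any base point, the differential is obtained from the formulas in \cite{Et} by inserting powers of $t$ into the monomials, and this information alone suffices. Indeed, $f(t)=\gamma^{\pm1}$ because $\ep(t)=1$. So the inserted factors disappear in the abelianization of $\pi$, which is the only place where the proof of Lemma~\ref{commute} uses invertibility. The matrix $t=1\pm E$ commutes with the image of $\rho$ and satisfies $tb_j=b_j$. The elimination above then ends with $t^m=1$, for an integer $m$ determined by the inserted exponents. The same elimination with all $b_j=0$ shows that every $\tau\in\mathbb{C}^\times$ with $\tau^m=1$ is the value of $t$ under a graded augmentation to $\mathbb{C}$. By Leverson's theorem \cite[Theorem 1.1]{Lev}, all graded augmentations of a knot to a given field take the same value on $t$. Hence $m=\pm1$, and we reach the same contradiction.
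\end{remark}

\begin{proof}[Proof of Lemma~\ref{commute}]
Let $U,V\in\K[\xi^{\pm1},\eta^{\pm1}]$ be the images of $u,v$ under the homomorphism that sends $g_1$ to $\xi$, $h_1$ to $\eta$, and the other generators to $1$. Subscripts will denote partial derivatives. The $(1,2)$ and $(2,3)$ entries of $\rho(u)$ are $U_\xi(1,1)$ and $U_\eta(1,1)$. Indeed, for a group element these are the exponent sums of $g_1$ and $h_1$, and the general case follows by linearity. The same holds for $v$, so
\[
\rho(u)\rho(v)-\rho(v)\rho(u)=J(1,1)\,E,\qquad\text{where }J=U_\xi V_\eta-U_\eta V_\xi .
\]
We show that $J=0$. The Laurent polynomial $1+UV$ is a unit, so
\[
1+UV=c\,\xi^k\eta^l
\]
for some $c\in\K^\times$ and $k,l\in\mathbb{Z}$. Both $U$ and $V$ vanish at $(1,1)$, so differentiating at that point gives $k=l=0$ in $\K$. Therefore $(UV)_\xi$ and $(UV)_\eta$ vanish identically, and
\[
VJ=(UV)_\xi V_\eta-(UV)_\eta V_\xi=0 .
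\]
The ring is an integral domain, so either $J=0$ or $V=0$. In the second case $J=0$ as well.
\end{proof}

\end{document}
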